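\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\strata}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rthm}{Theorem}

\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Comparing the $\PP^m$- and $(m + 2)$-spin relations
  by a one-dimensional integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Janda proved that the tautological relations on $\Mbar_{g, n}$ coming
  from equivariant $\PP^m$ imply those coming from Witten's
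  $(m + 2)$-spin class, and that the two sets are equivalent in the
  Airy limit. We give a short proof of both results. We write the
  $R$-matrix of $\PP^m$ as a formal integral in one variable, whose
  phase is a deformation of the $A_{m + 1}$-polynomial. The first
  result follows by setting the deformation parameter to zero, and the
  second by a change of the integration variable.
\end{abstract}

\section{Introduction}

Since Mumford's article \cite{Mu83}, much of the intersection theory of
$\Mbar_{g, n}$ has taken place in the tautological ring. This ring is a
quotient of the \emph{strata algebra} $\strata_{g, n}$, which has a
basis of decorated dual graphs. A \emph{tautological relation} is an
element of $\strata_{g, n}$ that maps to zero.

A large family of relations was proposed by Pixton \cite{Pi12} and
proven in cohomology by Pandharipande, Pixton and Zvonkine
\cite{PPZ15}. Their method applies to generically semisimple
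cohomological field theories (CohFTs). The Givental-Teleman
reconstruction \cite{Gi01a, Gi01b, Te12} lifts such a theory to the
strata algebra by means of an $R$-matrix. The lift has poles along the
discriminant and the theory itself has none, so the polar parts are
relations. Witten's $r$-spin class \cite{PPZ19} and the equivariant
Gromov-Witten theory of $\PP^m$ are two examples, and Janda \cite{Ja14}
compared them as follows.

\begin{rthm}[Janda, rough version]
  Every $(m + 2)$-spin relation follows from the $\PP^m$-relations.
\end{rthm}
\begin{rthm}[Janda, rough version]
  After a restriction of the parameters, which is vacuous for $m = 1$,
  each of the two sets of relations follows from the other.
\end{rthm}

The proof in \cite{Ja14} first bounds the denominators of the
$\PP^m$-$R$-matrix using Givental's $m$-dimensional mirror integral. It
then analyzes matrix differential equations order by order, three
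times: to show that a rescaled $R$-matrix has a limit, to identify that
limit, and to show that a quotient of $R$-matrices has no poles. For
$m = 1$ the limit was later read off directly from the mirror integral
\cite{Ja17}. In \cite{Ja18} Janda proved a much more general comparison
for CohFTs shifted over their whole Frobenius manifold. It combines
Hertling's classification of $F$-manifolds near the discriminant with a
similar analysis of poles. The recent limit theorem of Genlik and Janda
\cite{GJ26} for negative spin also proceeds through the differential
equation.

Here one formula, valid for all $m$, replaces both the mirror integral
and the three inductions. Let $f$ be the deformed
$A_{m + 1}$-singularity, let $q$ be the Novikov variable, and put
$\eps = -1/q$. It is classical that the spin $R$-matrix is given by the
expansions of $\int X^\mu e^{-f/z} \dd X$. We show that the
$\PP^m$-$R$-matrix, evaluated at $\eps z$, is given in the same way by
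\begin{equation*}
  \int X^\mu \alpha\, e^{-F/z} \dd X, \qquad
  F' = -\frac 1\eps \log(1 - \eps f'),
\end{equation*}
with an explicit amplitude $\alpha = 1 + O(\eps)$. For
Theorem~\ref{thm:limit} we set $\eps = 0$. For Theorem~\ref{thm:equiv}
we change the variable $X$ so that $F$ becomes a multiple of $f$.

The matching of the two theories, and the plan of relating their
$R$-matrices by a limit and by a factorization, are Janda's. Our
integral is the Stirling expansion of the well-known Mellin-Barnes
solution of the quantum differential equation \cite{Gu99, TV19, Ir23}.
We normalize it by difference equations in the torus weights. These
appear in \cite{TV19}, and their use resembles the computation of Voros
coefficients in \cite{Ta08}. Section~\ref{sec:equiv} is a formal
version of the method of Chester, Friedman and Ursell \cite{CFU57} and
Bleistein \cite{Bl67} for coalescing saddle points. As input we take
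only the $R$-matrix action and the characterizations of the two
$R$-matrices by Givental and Teleman, which are needed to define the
relations in the first place.

\medskip

Section~\ref{sec:cohft} recalls this input and states the theorems
precisely. The integral formulas are derived in Section~\ref{sec:osc}.
We deduce Theorem~\ref{thm:limit} in Section~\ref{sec:limit} and
Theorem~\ref{thm:equiv} in Section~\ref{sec:equiv}.

\section{Cohomological field theories} \label{sec:cohft}

\subsection{The \texorpdfstring{$R$}{R}-matrix action}

Let $(V, \eta)$ be a Frobenius algebra over a $\QQ$-algebra, and let
$\omega$ be its topological field theory. An \emph{$R$-matrix} is a
series $R \in 1 + z\End(V)[\![z]\!]$ whose inverse is the
$\eta$-adjoint of $R(-z)$. The group of $R$-matrices acts from the left
on CohFTs with unit \cite[Section~2]{PPZ15} by the sum over dual graphs
\begin{equation} \label{eq:action}
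  (R\Omega)_{g, n}(v_1, \dotsc, v_n)
  = \sum_\Gamma \frac 1{|\Aut(\Gamma)|} \xi_*
  \Bigl(\prod_{\text{vertices }\nu}\ \sum_{l \ge 0} \frac 1{l!}
  \pi_* \Omega_{g_\nu, n_\nu + l}(\dots)\Bigr).
\end{equation}
Here $\xi$ is the gluing map and $\pi$ forgets $l$ points. The
insertions at the markings, the edges and the forgotten points are
\begin{equation*}
  R^{-1}(\psi)v_i, \qquad
  \frac{1 - R^{-1}(\psi') \otimes R^{-1}(\psi'')}{\psi' + \psi''}\,\eta^{-1},
  \qquad \psi\,(1 - R^{-1}(\psi))\mathbf 1,
\end{equation*}
respectively. As in \cite{Ja14, Ja18}, the action is carried out in the
strata algebra. Replacing $R(z)$ by $R(\varphi z)$ multiplies the
codimension $d$ part of $R\omega$ by $\varphi^d$.

\subsection{The two theories} \label{sec:two}

Fix $m \ge 1$ and put
\begin{equation*}
  k = \QQ[t_1, \dotsc, t_m], \qquad
  f = \frac{X^{m + 2}}{m + 2} + t_m X^m + \dotsb + t_1 X, \qquad
  p = f'.
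\end{equation*}
The letter $Q$ denotes a root of $p$. We write $\Delta = p'(Q)$ and
$\disc = \prod_Q \Delta \in k$. The shifted $(m + 2)$-spin theory, or
$A_{m + 1}$-theory, is defined over $k$ and has the Frobenius algebra
\begin{equation*}
  V = k[X]/(p), \qquad \eta(v, w) = \sum_Q \frac{v(Q)w(Q)}\Delta.
\end{equation*}
We represent elements of $V$ by polynomials of degree at most $m$, and
write $\star$ for their product in $V$.

The equivariant Gromov-Witten theory of $\PP^m$ is defined over
$k_{\PP^m} = \QQ[\lambda_0, \dotsc, \lambda_m][\![q]\!]$. Its Frobenius
algebra has the same description, where $X$ is the hyperplane class and
\begin{equation} \label{eq:match}
  p = P - q, \qquad P = \prod_{j = 0}^m (X - \lambda_j).
\end{equation}
A simultaneous translation of $X$ and the $\lambda_j$ does not affect
the theory. After subtracting the mean of the $\lambda_j$ from all of
them, $P$ has no $X^m$-term. Then \eqref{eq:match} defines an embedding
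of the polynomial ring $k[q]$ into $k_{\PP^m}$, which identifies the
two Frobenius algebras.

Reconstruction lifts the two theories to $R_A\omega$ and
$R_\PP\omega$. We describe an $R$-matrix by the linear forms
\begin{equation*}
  r_Q(v) = (R^{-1}(z)v)(Q).
\end{equation*}
Let $\partial$ be $\partial/\partial t_1$ for the spin theory, and
$q\,\partial/\partial q$ at fixed $\lambda_j$ for $\PP^m$. The
monomials $1, \dotsc, X^m$ are parallel along
$\partial$.\footnote{For the spin theory, a flat frame is given by the
  $X$-derivatives of the polynomial parts of $f^{(\mu + 1)/(m + 2)}$,
  $0 \le \mu \le m$. These do not involve $t_1$.}
In both theories $r = r_Q$ satisfies the \emph{quantum differential
  equation}
\begin{equation} \label{eq:qde}
  -z\partial S(X^\mu) = S(X \star X^\mu), \quad 0 \le \mu \le m,
  \qquad\text{where } S = e^{-u/z}\Delta^{-1/2}\, r
\end{equation}
and $\partial u = Q$. This is the equation of
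\cite[Section~1.3]{Gi01a} for a column of $\Psi Re^{U/z}$, with $-z$ in
place of $z$. The factor $e^{-u/z}\Delta^{-1/2}$ enters only through
its logarithmic derivative. The constants of integration are fixed as
follows.
\begin{itemize}
\item The coefficients of $R_A$ are holomorphic where $\disc \neq 0$,
  and $R_A$ is homogeneous \cite{Te12}. In particular, $r_Q(1)$ has
  weight $0$ if $X$, $t_\mu$ and $z$ have weights $1$, $m + 2 - \mu$
  and $m + 2$.
\item The coefficients of $R_\PP$ lie in
  $\QQ(\lambda_0, \dotsc, \lambda_m)[\![q]\!]$, and for the root
  $Q = \lambda_i + O(q)$ we have
  \begin{equation} \label{eq:classical}
    r_Q(v)|_{q = 0} = v(\lambda_i)
    \exp \sum_{j \neq i} \beta\Bigl(\frac z{\lambda_i - \lambda_j}\Bigr),
    \qquad
    \beta(y) = \sum_{l \ge 1} \frac{B_{2l}\, y^{2l - 1}}{2l(2l - 1)},
  \end{equation}
  with $B_{2l}$ the Bernoulli numbers. See \cite[Section~2.2]{Gi01a},
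  and the appendix of \cite{Ja17} for the statement in Chow.
\end{itemize}

\begin{lem} \label{lem:unique}
  Let $K$ be a field with derivation $\partial$ which contains the
  roots of $p$ and the coefficients of $R$. If a linear form $r$ with
  values in $K[\![z]\!]$ satisfies \eqref{eq:qde} for the root $Q$,
  then $r = c\, r_Q$ for some $c \in K[\![z]\!]$ with $\partial c = 0$.
\end{lem}
\begin{proof}
  The forms $r_{Q'}$ for all roots $Q'$ are a basis. Write
  $r = \sum c_{Q'} r_{Q'}$. Then \eqref{eq:qde} says that
  \begin{equation*}
    z\partial c_{Q'}
    = \Bigl(Q - Q' + \frac z2\, \partial \log\frac{p'(Q)}{p'(Q')}\Bigr) c_{Q'}.
  \end{equation*}
  For $Q' = Q$ this is $\partial c_Q = 0$. For $Q' \neq Q$ it shows
  that $c_{Q'}$ has no lowest order term in $z$, so $c_{Q'} = 0$.
\end{proof}

\subsection{Relations from poles} \label{sec:rels}

Let $A$ be a base ring in which $\disc$ is not a zero divisor, and let
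$\Omega = R\omega$ with $R$ defined over $A[\disc^{-1}]$. The
\emph{relations of $\Omega$} are the smallest graded
subspaces\footnote{For our two theories gradedness is automatic, since
  the coefficients in different codimensions are homogeneous of
  different weights.} $T^\Omega_{g, n} \subseteq \strata_{g, n}$ such
that $\Omega_{g, n}$ takes values in
\begin{equation} \label{eq:split}
  \strata_{g, n} \otimes A + T^\Omega_{g, n} \otimes A[\disc^{-1}].
\end{equation}
Thus a linear form $\theta$ on the codimension $d$ part of
$\strata_{g, n}$ vanishes on the relations if and only if
\begin{equation} \label{eq:dual}
  \theta\bigl(\Omega_{g, n}(X^{\mu_1}, \dotsc, X^{\mu_n})\bigr) \in A
  \qquad\text{for all } 0 \le \mu_1, \dotsc, \mu_n \le m.
\end{equation}
Let $\bar T^\Omega$ be spanned by the classes obtained from an element
of $T^\Omega$ by multiplying with $\psi$-classes, pushing forward along
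a forgetful map and then gluing with arbitrary classes. The relations
of $\Omega$ \emph{imply} those of $\Omega'$ if
$T^{\Omega'} \subseteq \bar T^\Omega$. Two sets of relations are
\emph{equivalent} if each implies the other.

We use the same three operations as \cite{Ja14}.
\begin{lem} \label{lem:moves}
  \begin{enumerate}
  \item[(a)] $T^\Omega$ is unchanged by an extension $A \subseteq A'$
    in which $\disc$ is not a zero divisor and
    $A' \cap A[\disc^{-1}] = A$.
  \item[(b)] $T^\Omega$ is unchanged by $R(z) \mapsto R(\varphi z)$ for
    a unit $\varphi \in A$.
  \item[(c)] If $M$ is an $R$-matrix over $A$, then $\Omega$ and
    $M\Omega$ have equivalent relations.
  \end{enumerate}
\end{lem}
\begin{proof}
  Parts (a) and (b) are clear from \eqref{eq:dual}. For (c), split
  $\Omega$ at every vertex of the graph sum \eqref{eq:action} for
  $M\Omega$ according to \eqref{eq:split}. A term with no factor from
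  $T^\Omega$ is defined over $A$, and all other terms lie in
  $\bar T^\Omega \otimes A[\disc^{-1}]$. So
  $T^{M\Omega} \subseteq \bar T^\Omega$. The converse follows by using
  $M^{-1}$.
\end{proof}

The \emph{Airy limit} is the specialization $t_2 = \dotsb = t_m = 0$ of
either theory. We can now state the results precisely.
\begin{thm} \label{thm:limit}
  The relations of $R_\PP\omega$ over $k_{\PP^m}$ imply the relations
  of $R_A\omega$ over $k$. In fact,
  $T^{R_A\omega}_{g, n} \subseteq T^{R_\PP\omega}_{g, n}$.
\end{thm}
\begin{thm} \label{thm:equiv}
  The Airy limits of $R_\PP\omega$ and $R_A\omega$ have equivalent
  relations.
\end{thm}

We will see in Section~\ref{sec:osc} that $R_A$ is defined over
$k[\disc^{-1}]$ and $R_\PP$ over $k[q, \disc^{-1}]$. By
Lemma~\ref{lem:moves}(a) we may then replace $k_{\PP^m}$ by $k[q]$.
Indeed, $\disc$ is homogeneous for $\deg\lambda_j = 1$ and
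$\deg q = m + 1$. Hence an element of $k[q]$ which is divisible by
$\disc^N$ in $k_{\PP^m}$ is already divisible by it in
$\QQ[\lambda_0, \dotsc, \lambda_m, q]$. By the theory of symmetric
polynomials this ring has a $k[q]$-basis containing $1$, so the
divisibility holds in $k[q]$. The same argument applies modulo
$t_2, \dotsc, t_m$.

\section{Oscillating integrals} \label{sec:osc}

\subsection{Formal rules}

We recall the stationary phase expansion in one variable. Let $W$ be a
power series in $X - Q$ over a $\QQ$-algebra, with $W'(Q) = 0$ and
$W''(Q)$ invertible. Let $w = (X - Q) + \dotsb$ be the coordinate in
which $W = W(Q) + W''(Q)w^2/2$. For a power series $b$ in $X - Q$ and
$z$, write $b\,\dd X = \sum_l b_l w^l \dd w$ and put
\begin{equation*}
  \langle b\rangle_W
  = \sum_{l \ge 0} (2l - 1)!!\, b_{2l} \Bigl(\frac z{W''(Q)}\Bigr)^l
  = b(Q) + O(z).
\end{equation*}
Each $z$-coefficient of $\langle b\rangle_W$ is a universal polynomial
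over $\QQ$ in $W''(Q)^{-1}$ and the Taylor coefficients of $W'$ and
$b$. We have
\begin{align}
  \langle W'b\rangle_W &= z\langle b'\rangle_W, \label{eq:parts} \\
  \langle (b \circ x)\, x'\rangle_{W \circ x}
  &= x'(Q)\, \langle b\rangle_W \label{eq:subst}
\end{align}
for every change of coordinate $x$ that fixes $Q$. The first rule is
checked on $b = w^l$. The second holds because the coordinate attached
to $W \circ x$ is $(w \circ x)/x'(Q)$.

If $W$ and the $z$-coefficients of $b$ are holomorphic in $X$ and in
some parameters, we put
\begin{equation*}
  \int b\, e^{-W/z} \dd X = e^{-W(Q)/z}\, W''(Q)^{-1/2} \langle b\rangle_W.
\end{equation*}
By \eqref{eq:parts}, total derivatives integrate to zero. For a
parameter $y$, the operator $z\partial_y$ commutes with the integral.
This is obvious in the coordinate $W''(Q)^{1/2}w$, and differentiating
at fixed $X$ instead changes the integrand by a total derivative.

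Finally, let $\tau_s$ be the substitution $y \mapsto y + sz$, where $y$
is a parameter or $X$. By Taylor expansion it takes $b\,e^{-W/z}$ to an
expression of the same form with the same $W$. Since
$\frac{\dd}{\dd s}\tau_s = z\partial_y\tau_s$, the last two rules show
that $\tau_{-s} \circ \int \circ\, \tau_s$ does not depend on $s$. So
the integral is invariant under $X \mapsto X + z$, and it commutes with
shifting a parameter by $\pm z$.

\subsection{For the spin theory}

The following formula is classical; compare \cite[Example~4]{Gi01a}.
\begin{prop} \label{prop:A}
  For $v \in V$ and every root $Q$ we have
  $(R_A^{-1}(z)v)(Q) = \langle v\rangle_f$.
\end{prop}
\begin{proof}
  We work near the semisimple point $t = (1, 0, \dotsc, 0)$. The
  integrals $S(v) = \int v\, e^{-f/z}\dd X$ satisfy
  $-z\partial S(X^\mu) = S(X^{\mu + 1})$ and $S(p) = 0$, and hence
  \eqref{eq:qde}. By Lemma~\ref{lem:unique},
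  $\langle v\rangle_f = c\, r_Q(v)$ with $c = 1 + O(z)$ independent of
  $t_1$. For $l > 0$, the $z^l$-coefficient of $c$ is a power series in
  $t_2, \dotsc, t_m$ of negative weight. It therefore vanishes.
\end{proof}

\subsection{For projective space}

Near a root $Q$ the function $P/q$ is close to $1$. Using principal
branches, we define $a$, and $W$ up to a constant, by
\begin{equation*}
  W' = -\log(P/q), \qquad
  a = (P/q)^{-1/2} \exp \sum_{j = 0}^m \beta\Bigl(\frac z{X - \lambda_j}\Bigr).
\end{equation*}
Then $W'(Q) = 0$ and $W''(Q) = -\Delta/q$.

\begin{prop} \label{prop:P}
  For $v \in V$ and every root $Q$ we have
  $(R_\PP^{-1}(z)v)(Q) = \langle av\rangle_W$.
\end{prop}
\begin{proof}
  Let the $\lambda_j$ be independent and distinct, let $q \neq 0$ be
  small, and let $Q$ be the root near $\lambda_i$. Stirling's expansion
  of $(2\pi z)^{-1/2} z^{y/z}\, \Gamma(y/z)$ is
  \begin{equation*}
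    \sigma(y) = y^{-1/2}
    \exp\Bigl(\frac{y\log y - y}z + \beta\Bigl(\frac zy\Bigr)\Bigr),
  \end{equation*}
  so $\sigma(y + z) = y\,\sigma(y)$ on every branch. Choose branches
  with $\sum_j \log(Q - \lambda_j) = \log q$. For the appropriate
  constant in $W$ we then have
  \begin{equation*}
    G := q^{-X/z} \prod_{j = 0}^m \sigma(X - \lambda_j)
    = q^{-1/2}\, a\, e^{-W/z}.
  \end{equation*}
  With $u = W(Q)$, put
  \begin{equation*}
    S(v) = \sqrt{-1} \int v\, G\, \dd X
    = e^{-u/z} \Delta^{-1/2} \langle av\rangle_W.
  \end{equation*}
  The identities $-z\partial G = XG$ and $pG = q\,(G(X + z) - G(X))$
  give $-z\partial S(X^\mu) = S(X^{\mu + 1})$ and $S(p) = 0$, and hence
  \eqref{eq:qde}. The coefficients of $\langle av\rangle_W$ are
  rational functions of $Q$ and the $\lambda_j$. So
  Lemma~\ref{lem:unique}, applied to the field of Laurent series in
  $q$, yields
  \begin{equation*}
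    \langle av\rangle_W = c\, r_Q(v), \qquad
    c \in 1 + z\,\QQ(\lambda_0, \dotsc, \lambda_m)[\![z]\!].
  \end{equation*}

  It remains to show that $c = 1$. The last equation implies that
  $\langle av\rangle_W$ is regular at $q = 0$. The same is true of
  \begin{equation*}
    u - \lambda_i\log q = \sum_j (Q - \lambda_j)
    - \sum_{j \neq i} (\lambda_i - \lambda_j)\log(Q - \lambda_j).
  \end{equation*}
  We may therefore set $q = 0$ in $q^{\lambda_i/z}S(v)$. By
  \eqref{eq:classical} the result is, up to a fixed sign,
  \begin{equation} \label{eq:lead}
    c\, v(\lambda_i) \prod_{j \neq i} \sigma(\lambda_i - \lambda_j).
  \end{equation}
  Now let $j \neq i$. The shift $\lambda_j \mapsto \lambda_j - z$
  multiplies $G$ by $X - \lambda_j$, so it takes $S(1)$ to
  $S(X - \lambda_j)$. It also multiplies the product in \eqref{eq:lead}
  by $\lambda_i - \lambda_j$. Comparing \eqref{eq:lead} for $v = 1$ and
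  $v = X - \lambda_j$, we see that the shift fixes $c$. This forces
  $\partial c/\partial\lambda_j = 0$, as one sees from the lowest order
  in $z$ at which it would fail. On the other hand,
  $\langle a\rangle_W|_{q = 0}$ and $r_Q(1)|_{q = 0}$ depend only on
  the differences of the weights, and are homogeneous of degree $0$ in
  $z$ and the weights. The same then holds for their quotient $c$. So
  $c$ depends neither on $\lambda_i$ nor on $z$, and $c = 1$.
\end{proof}

From now on we use the independent variables $t_1, \dotsc, t_m$ and
$\eps = -1/q$, so that $P/q = 1 - \eps p$. Up to a constant,
$W = \eps F$ with
\begin{equation} \label{eq:F}
  F = \sum_{l \ge 1} \frac{\eps^{l - 1}}l \int_0^X p^l\, \dd X
  = f + O(\eps).
\end{equation}
Since $(2l - 2)!\sum_j (X - \lambda_j)^{1 - 2l} =
\partial_X^{2l - 1}\log P$, replacing $z$ by $\eps z$ turns $a$ into
\begin{equation} \label{eq:alpha}
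  \alpha = \exp\Bigl(\Bigl(-\frac 12 + \sum_{l \ge 1} \frac{B_{2l}}{(2l)!}
  (\eps z\partial_X)^{2l - 1}\Bigr)\log(1 - \eps p)\Bigr) = 1 + O(\eps).
\end{equation}
Both $F$ and $\alpha$ lie in $k[X][\![\eps, z]\!]$, and
Proposition~\ref{prop:P} takes the form
\begin{equation} \label{eq:main}
  (R_\PP^{-1}(\eps z)v)(Q) = \langle \alpha v\rangle_F.
\end{equation}

Because $p(Q) = 0$, we have $F''(Q) = \Delta$, and the Taylor
coefficients of $F'$ and $\alpha$ at $Q$ are polynomials in $\eps$.
Each $z$-coefficient of \eqref{eq:main} is thus a polynomial in $Q$ and
$\Delta^{-1}$ over $k[\eps]$, the same for all roots. As $p'$ is
invertible in $V[\disc^{-1}]$, it follows that
\begin{equation} \label{eq:ring}
  R_\PP(\eps z) \text{ is defined over } k[\eps, \disc^{-1}].
\end{equation}
Having no pole at $q = 0$, the matrix $R_\PP(z)$ is then defined over
$k[q, \disc^{-1}]$. In the same way, Proposition~\ref{prop:A} shows
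that $R_A$ is defined over $k[\disc^{-1}]$.

\section{From \texorpdfstring{$\PP^m$}{Pm}-relations to spin
  relations} \label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  At $\eps = 0$ we have $F = f$ and $\alpha = 1$. So \eqref{eq:main}
  and Proposition~\ref{prop:A} give
  \begin{equation*}
    R_\PP(\eps z)|_{\eps = 0} = R_A(z).
  \end{equation*}
  Let $\theta$ be a linear form in codimension $d$ which vanishes on
  the $\PP^m$-relations, and put
  \begin{equation*}
    h = \eps^d\, \theta\bigl((R_\PP\omega)_{g, n}(X^{\mu_1}, \dotsc, X^{\mu_n})\bigr).
  \end{equation*}
  By \eqref{eq:dual} and \eqref{eq:ring}, $h$ lies in
  $k[\eps^{\pm 1}] \cap k[\eps, \disc^{-1}] = k[\eps]$. Its value at
  $\eps = 0$ is
  $\theta((R_A\omega)_{g, n}(X^{\mu_1}, \dotsc, X^{\mu_n}))$, which
  therefore lies in $k$. Thus $\theta$ vanishes on the spin relations.
\end{proof}

\section{Equivalence in the Airy limit} \label{sec:equiv}

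Now let $t = t_1$ and $p = X^{m + 1} + t$. The discriminant is a
nonzero multiple of $t^m$, so Proposition~\ref{prop:A} and
\eqref{eq:main} specialize to this case. Put
$\cO = \QQ[t, X][\![\eps]\!]$.

\begin{lem} \label{lem:normal}
  There are $\gamma \in 1 + \eps t\,\QQ[\![\eps t]\!]$ and
  $x \in X + \eps p\,\cO$ with $F \circ x = \gamma f$.
\end{lem}
\begin{proof}
  The integral $\int_0^X p^l \dd X$ is $X$ times a form of degree $l$
  in $X^{m + 1}$ and $t$. Modulo $p$ it is therefore a rational
  multiple of $t^l X$. For $l = 1$ we get
  $f \equiv \frac{m + 1}{m + 2}\, tX$. Hence \eqref{eq:F} shows that
  $F \equiv \gamma f \pmod p$ for a series $\gamma$ of the stated form.
  The derivative of $\gamma f - F$ is also divisible by $p$, and $p$ is
  monic with distinct roots. So $\gamma f - F = p^2 h$ with
  $h \in \eps\cO$.

  As in Tougeron's lemma \cite{To68}, we try $x = X + py$. By Taylor's
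  formula, the required equation is
  \begin{equation*}
    \frac{F'}p\, y + \sum_{l \ge 2} \frac{F^{(l)}}{l!}\, p^{l - 2} y^l = h.
  \end{equation*}
  Since $F'/p \in 1 + \eps\cO$, Hensel's lemma gives a solution
  $y \in \eps\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
  The substitution $x$ fixes every root $Q$. Differentiating
  $F \circ x = \gamma f$ twice at $Q$ gives
  $x'(Q)^2\Delta = \gamma\Delta$. Since $x'(Q) = 1 + O(\eps)$, we have
  $x'(Q) = \gamma^{1/2}$ for all roots. By \eqref{eq:subst},
  \begin{equation*}
    \langle \alpha v\rangle_F = \langle b\rangle_{\gamma f}, \qquad
    b = \gamma^{-1/2}\, ((\alpha v) \circ x)\, x' \in \cO[\![z]\!].
  \end{equation*}
  Divide $b = \rho + p\,\tilde b$, with $\rho$ of degree at most $m$ in
  $X$. By \eqref{eq:parts},
  \begin{equation*}
    \langle b\rangle_{\gamma f} = \langle \rho\rangle_{\gamma f}
    + z\langle \gamma^{-1}\tilde b'\rangle_{\gamma f}.
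  \end{equation*}
  We repeat this with the last term, gaining a power of $z$ each time.
  The result is a polynomial $Mv$ of degree at most $m$, with
  coefficients in $\QQ[t][\![\eps, z]\!]$, such that
  $\langle \alpha v\rangle_F = \langle Mv\rangle_{\gamma f}$. It is
  linear in $v$ and does not depend on $Q$. By
  Proposition~\ref{prop:A}, the bracket $\langle\,\cdot\,\rangle_{\gamma f}$
  computes $R_A^{-1}(z/\gamma)$. So \eqref{eq:main} gives
  \begin{equation*}
    R_\PP^{-1}(\eps z) = R_A^{-1}(z/\gamma)\, M(z),
    \quad\text{that is,}\quad
    R_A(z/\gamma) = M(z)\, R_\PP(\eps z).
  \end{equation*}
  As a quotient of $R$-matrices, $M$ is an $R$-matrix. By construction
  it has no pole in $t$.

  We now apply Lemma~\ref{lem:moves}. By (a), we may extend the base
  rings $\QQ[t]$ and $\QQ[t, q]$ of the two theories to
  $\QQ[t][\![\eps]\!][\eps^{-1}]$. There $\eps$ and $\gamma$ are units,
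  so by (b) the two rescalings of $z$ do not change the relations. Part
  (c), applied to $M$, completes the proof.
\end{proof}

\begin{ex}
  For $m = 1$ we have $\Delta^2 = -4t$ and
  $\gamma = 1 + \frac 25\eps t + O(\eps^2t^2)$, and
  \begin{equation*}
    \langle 1\rangle_f = 1 + \frac{5z}{6\Delta^3} + O(z^2), \qquad
    \langle \alpha\rangle_F
    = 1 + \Bigl(\frac 5{6\Delta^3} + \frac\eps{12\Delta}\Bigr)z + O(z^2).
  \end{equation*}
  The two agree at $\eps = 0$. The additional pole $\eps/(12\Delta)$ is
  exactly the one created by $z \mapsto z/\gamma$ in
  $\langle 1\rangle_f$.
\end{ex}

\end{document}
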